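\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[inner=3cm,outer=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\ptau}{{}^{p}\tau}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\nl}{\mathfrak{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
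\newcommand{\ov}{\overline}

\title{Solvable coverings of complex algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal complex algebraic variety of dimension $n$. Consider a Galois covering of $X$ whose group $\Gamma$ is polycyclic, or torsion-free solvable of finite rank. We prove that if the rational homology of the covering is finite-dimensional in degrees at most $n$, then $\Gamma$ is commensurable with the fundamental group of a torus bundle over an abelian variety. In particular $\Gamma$ is virtually two-step nilpotent. This determines, up to finite coverings, the solvmanifolds over which a normal variety can fibre topologically. It also shows that the two-step conjecture, recently disproved for varieties with nilpotent fundamental group, holds for normal varieties which are nilpotent spaces. We give a Hodge-theoretic form of the latter statement for arbitrary singularities.
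\end{abstract}
\maketitle

\section{Introduction}
Morgan \cite{Mo}, Hain \cite{Ha} and Navarro \cite{Na} endowed the Sullivan minimal model of a complex algebraic variety with a mixed Hodge structure. This model captures the rational homotopy type when the variety is a \textit{nilpotent space}, that is, when its fundamental group is nilpotent and acts nilpotently on the higher homotopy groups. For such varieties, Cirici and Guill\'en \cite{CG} proved that the rational homotopy type can be read from the first term of the weight spectral sequence. It is then natural to ask which nilpotent homotopy types occur and, to begin with, which nilmanifolds can appear at the bottom of their Postnikov towers.
\\

For compact K\"ahler manifolds the formality theorem of \cite{DGMS} is very restrictive. A K\"ahler nilmanifold is a torus (see \cite{BG} and \cite{Has}), and there are analogous results for solvable groups (see \cite{AN} and \cite{BC}). Open varieties give more examples, since a principal $(\CC^*)^r$-bundle over an abelian variety has the homotopy type of a nilmanifold of step at most two. Campana \cite{Ca} in the compact case, and Aguilar and Campana \cite{AC} for normal varieties, asked whether a nilpotent fundamental group is always virtually two-step. This was confirmed by Shimoji \cite{Sh} for smooth varieties diffeomorphic to non-compact nilmanifolds and by Rogov \cite{Ro} for aspherical normal varieties. See also \cite{CDHP} for special varieties. However, Polevoy and Rogov \cite{PR} have found a smooth affine surface for which the answer is negative. So the two-step property is not a property of the fundamental group alone.
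\\

We show that it is a consequence of homological finiteness. Let $X$ be a normal variety of dimension $n$ and let $X_\Gamma\to X$ be any Galois covering whose group $\Gamma$ is virtually polycyclic or, more generally, virtually torsion-free solvable of finite rank. Our main result (Theorem \ref{main}) states that \textit{if $H_i(X_\Gamma;\QQ)$ is finite-dimensional for all $i\leq n$, then $\Gamma$ is commensurable with the fundamental group of a principal $(\CC^*)^r$-bundle over an abelian variety, and $\Gamma$ is virtually abelian when $X$ is complete}. All these bundles satisfy the hypothesis, so the list of groups is exact up to commensurability. The closest earlier statement is the theorem on aspherical varieties of \cite{Ro}, which gives the two-step property when $X_\Gamma$ is contractible and $\Gamma$ is virtually nilpotent. Here nothing is assumed about $\pi_1(X)$, and the covering need not have any relation to the algebraic structure. For instance, the theorem applies to every topological fibration of $X$ over a compact solvmanifold whose fibre is a finite complex.
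\\

Since the quotient $\pi_1(X)\to\Gamma$ is arbitrary, the group $\Gamma$ inherits no mixed Hodge structure, and we cannot argue with weights on its minimal model. We use weights on the direct image of the constant sheaf under the Albanese map instead. The finiteness hypothesis forces each relevant simple constituent of this complex to be invariant, up to a character, under a group of translations. These groups vary with the constituent, but each one is large enough to account for the deck transformations of a free abelian covering. Hence unipotent monodromy can only move a class from one weight to a lower one. In degree one only two weights matter, and this gives the two steps. The idea of studying homologically finite coverings through perverse sheaves is due to Liu, Maxim and Wang \cite{LMW2}, who treat the universal covering of an abelian variety, and we rely on their classification of simple perverse sheaves in \cite{LMW1}. Bounds on unipotent monodromy for infinite cyclic coverings go back to \cite{BLW}.
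\\

We do not decide which nilpotent groups are fundamental groups of varieties when no finiteness is imposed, and we prove nothing about coverings whose group contains a non-abelian free subgroup.
\\

The contents are the following. In Section 2 we study the cohomology of perverse sheaves on abelian coverings of a semi-abelian variety. In Section 3 we bring in weights and obtain the key statement on monodromy in degree one (Theorem \ref{monodromy}). The main theorem is proven in Section 4. In Section 5 we apply it to fibrations and to aspherical and nilpotent varieties. We also treat nilpotent varieties with arbitrary singularities, by a separate argument on minimal models (Theorem \ref{singular}).

\section{Perverse Sheaves and Abelian Coverings}
To each simple perverse sheaf on a semi-abelian variety we attach a coset in the torus of characters. We show that the cosets attached to the constituents of a complex are visible in its twisted cohomology, and that they control its cohomology on abelian coverings.

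\subsection*{Simple perverse sheaves}
By a variety we mean a reduced separated scheme of finite type over $\CC$, with its classical topology. Sheaves and cohomology have complex coefficients unless we indicate otherwise. The \textit{constituents} of a constructible complex $K$ are the composition factors of its perverse cohomology sheaves $\pH^j(K)$.
\\

Throughout this section $A$ is a semi-abelian variety. Let $\wh A=\Hom(\pi_1(A),\CC^*)$, and denote by $L_\lambda$ the local system of rank one defined by $\lambda\in\wh A$. A property holds for \textit{general} points of an irreducible variety if it holds on a non-empty Zariski open subset. The following theorem extends results of \cite{GL} for tori and of \cite{KW} for abelian varieties.

\begin{teo}[\cite{LMW1}]\label{structure}
Let $P$ be a perverse sheaf on $A$.
\begin{enumerate}[(1)]
\item For general $\lambda\in\wh A$ we have $H^m(A;P\otimes L_\lambda)=0$ for all $m\neq 0$.
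\item If $P$ is simple, there are a semi-abelian subvariety $B\subset A$ of dimension $b\geq 0$, a character $\rho\in\wh A$ and a perverse sheaf $\ov P$ on $A/B$ with $\chi(A/B;\ov P)\neq 0$, such that
$$P\cong L_\rho\otimes q^*\ov P[b],$$
where $q:A\to A/B$ is the projection.
\end{enumerate}
\end{teo}

\begin{defi}
With the notation of (2), the \textit{coset of $P$} is
$$Z_P:=\{\lambda\in\wh A\ ;\ \lambda\rho\text{ is trivial on }\pi_1(B)\}.$$
\end{defi}
This is a translate of the character torus of $A/B$. Hence it is irreducible, and it determines $B$. By the next lemma it depends only on $P$.

\begin{lem}\label{cosets}
Let $P$ be a simple perverse sheaf on $A$, written as in Theorem \ref{structure}.
\begin{enumerate}[(1)]
\item If $\lambda\notin Z_P$ then $H^*(A;P\otimes L_\lambda)=0$.
\item For general $\lambda\in Z_P$ we have $H^{-b}(A;P\otimes L_\lambda)\neq 0$.
\item Let $Q$ be any perverse sheaf on $A$. For general $\lambda\in Z_P$ we have $H^m(A;Q\otimes L_\lambda)=0$ for all $m<-b$.
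\end{enumerate}
\end{lem}
\begin{proof}
As a real Lie group, $A$ is the product of $B$ and $A/B$. A non-trivial local system of rank one on $B$ has no cohomology, so (1) follows from the K\"unneth formula. The elements of $Z_P$ are the characters $\lambda=\rho^{-1}\cdot q^*\mu$, where $\mu$ is a character of $\pi_1(A/B)$. For these,
$$H^*(A;P\otimes L_\lambda)\cong H^*(B)[b]\otimes H^*(A/B;\ov P\otimes L_\mu).$$
For general $\mu$ the last factor is concentrated in degree zero and has dimension $\chi(A/B;\ov P)\neq 0$. This gives (2). For (3) we write
$$H^m(A;Q\otimes L_\lambda)=H^m\big(A/B;Rq_*(Q\otimes L_{\rho}^{-1})\otimes L_\mu\big).$$
The fibres of $q$ have dimension $b$, so this direct image has no perverse cohomology in degrees $<-b$ (see 4.2.4 of \cite{BBD}). Now apply Theorem \ref{structure}.(1) to its perverse cohomology sheaves.
\end{proof}

\begin{prop}\label{nocancel}
Let $K$ be a bounded constructible complex on $A$ and let $n\in\ZZ$. If $P$ is a constituent of $\ptau_{\leq n}K$, then $Z_P$ lies in the Zariski closure of the set
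$$\{\lambda\in\wh A\ ;\ H^m(A;K\otimes L_\lambda)\neq 0\text{ for some }m\leq n\}.$$
\end{prop}
\begin{proof}
It suffices to treat the case in which $Z=Z_P$ is maximal, for inclusion, among the cosets of the constituents of $\ptau_{\leq n}K$. Let $b$ be the dimension of the subgroup determined by $Z$. Let $i\leq n$ be the least integer such that $\pH^i(K)$ has a composition factor with coset $Z$. Since $K$ has finitely many constituents, Lemma \ref{cosets} shows that a general $\lambda\in Z$ satisfies:
\begin{enumerate}[(i)]
\item $H^*(A;Q\otimes L_\lambda)=0$ for every constituent $Q$ of $\ptau_{\leq n}K$ with $Z_Q\neq Z$;
\item $H^{-b}(A;Q\otimes L_\lambda)\neq 0$ for every constituent $Q$ of $K$ with $Z_Q=Z$;
\item $H^m(A;Q\otimes L_\lambda)=0$ for every constituent $Q$ of $K$ and every $m<-b$.
\end{enumerate}
In (i) we used that $Z\not\subset Z_Q$, by maximality.

In an increasing composition series of $\pH^i(K)$, let $Q'$ be the first term having a factor with coset $Z$. By (i) and (ii) we have $H^{-b}(A;Q'\otimes L_\lambda)\neq 0$. By (iii) this group injects into $H^{-b}(A;\pH^i(K)\otimes L_\lambda)$. Consider the spectral sequence
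$$E_2^{m,j}=H^m(A;\pH^j(K)\otimes L_\lambda)\Longrightarrow H^{m+j}(A;K\otimes L_\lambda).$$
Its terms vanish for $j<i$ by (i), and for $m<-b$ by (iii). Hence the non-zero term $E_2^{-b,i}$ survives, and $H^{i-b}(A;K\otimes L_\lambda)\neq 0$. Since $i-b\leq n$, the result follows.
\end{proof}

\subsection*{Abelian coverings}
Let $\Lambda$ be a free abelian quotient of $\pi_1(A)$. Denote by $p:A_\Lambda\to A$ the associated covering, and by $\wh\Lambda\subset\wh A$ the character torus of $\Lambda$.

\begin{nada}
For a constructible complex $K$ on $A$ let
$$H^*_\Lambda(K):=H^*(A_\Lambda;p^*K).$$
This is a cohomological functor with values in $\CC[\Lambda]$-modules. If $\lambda\in\wh\Lambda$ then $p^*L_\lambda$ is trivial, so pull-back defines a map
$$H^*(A;K\otimes L_\lambda)\lra H^*_\Lambda(K).$$
The group $\Lambda$ acts on its image through a single character, which is trivial if and only if $\lambda=1$.
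\end{nada}

\begin{defi}
A simple perverse sheaf $P$ on $A$ is \textit{$\Lambda$-finite} if the set $Z_P\cap\wh\Lambda$ is finite.
\end{defi}

\begin{prop}\label{finite}
Let $P$ be a $\Lambda$-finite simple perverse sheaf. Then $H^*_\Lambda(P)$ is a finite-dimensional semisimple $\CC[\Lambda]$-module, and its invariant part is the image of $H^*(A;P)$.
\end{prop}
\begin{proof}
It suffices to show that the map
$$\bigoplus_{\lambda\in Z_P\cap\wh\Lambda}H^*(A;P\otimes L_\lambda)\lra H^*_\Lambda(P)$$
is surjective. Write $P=L_\rho\otimes q^*\ov P[b]$. Let $N$ and $\Lambda_0$ be the kernel and the image of $\pi_1(B)\to\Lambda$. The map $\wt q=q\circ p:A_\Lambda\to A/B$ is a locally trivial fibration. The components of its fibre are indexed by $\Lambda/\Lambda_0$, and each of them is a $K(N,1)$. If $\rho$ is non-trivial on $N$, the K\"unneth formula on each component gives $R\wt q_*p^*P=0$, and there is nothing to prove.

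Assume that $\rho$ is trivial on $N$. Then $\rho^{-1}$ defines a character of $\Lambda_0$, and $Z_P\cap\wh\Lambda$ is the set of its extensions to $\Lambda$. This set is non-empty and finite, so $\Lambda/\Lambda_0$ is finite. For each extension $\lambda$ we have $L_\rho\otimes L_\lambda=q^*\ov L_\lambda$, where $\ov L_\lambda$ is a local system of rank one on $A/B$. Since $N$ is a subgroup of $\pi_1(A)$, there is a graded subspace $U\subset H^*(A)$ which maps isomorphically onto $H^*(N)$. Regard $U$ as a complex with zero differential. The classes of $U$ define morphisms
$$\bigoplus_\lambda \ov L_\lambda\otimes U\lra\bigoplus_\lambda Rq_*(L_\rho\otimes L_\lambda)\lra R\wt q_*p^*L_\rho.$$
A stalk of the last complex has cohomology $\CC^{\Lambda/\Lambda_0}\otimes H^*(N)$. The characters of $\Lambda/\Lambda_0$ form a basis of $\CC^{\Lambda/\Lambda_0}$, so the composite is a quasi-isomorphism. Hence the second morphism has a section. Tensor it with $\ov P[b]$ and take hypercohomology. The projection formula holds for $q$ and $\wt q$, because they are locally trivial with fibres of finite homotopy type. We obtain the required surjection.
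\end{proof}

\section{Weights and Monodromy}
We apply the previous results to the direct image of the constant sheaf under the Albanese map of a normal variety. The point is to cut this complex into pure pieces without creating new constituents.

\subsection*{Weight truncations}
Denote by $D^b\MHM(A)$ the bounded derived category of algebraic mixed Hodge modules on $A$. We use the same letter for an object and for its underlying complex with complex coefficients. An object $K$ has \textit{weights $\leq m$} (resp. \textit{$\geq m$}) if $Gr^W_k\pH^j(K)=0$ for $k>m+j$ (resp. $k<m+j$). It is \textit{pure} of weight $m$ if both conditions hold.

\begin{nada}\label{saito}
We shall use the following facts (see 4.5 and 4.6 of \cite{Sa}).
\begin{enumerate}
\item[($\text{W}_1$)] The functors $f_!$ and $f^*$ preserve weights $\leq m$, and $f_*$ preserves weights $\geq m$. The constant object $\QQ_X$ has weights $\leq 0$, and is pure of weight $0$ if $X$ is smooth.
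\item[($\text{W}_2$)] Every morphism from an object of weights $\leq m$ to an object of weights $\geq m+1$ is zero.
\item[($\text{W}_3$)] The complex underlying a pure object is a direct sum of shifted simple perverse sheaves.
\item[($\text{W}_4$)] The ordinary truncations $\tau_{\leq k}$ of constructible complexes lift to $D^b\MHM(A)$. An object $K$ has weights $\leq m$ if and only if each stalk $\Hh^k(K)_a$ has weights $\leq m+k$.
\end{enumerate}
\end{nada}

The following is a minimal form of the weight decompositions of Bondarko \cite{Bo}.

\begin{lem}\label{truncation}
For every $K\in D^b\MHM(A)$ and every $m\in\ZZ$ there is a distinguished triangle
$$w_{\leq m}K\lra K\lra w_{>m}K\stackrel{+1}{\lra}$$
whose perverse cohomology sequence consists of the short exact sequences
$$0\lra W_{m+j}\pH^j(K)\lra\pH^j(K)\lra\pH^j(K)/W_{m+j}\pH^j(K)\lra 0.$$
\end{lem}
\begin{proof}
We construct $K\to w_{>m}K$ by induction over $m$, starting from the identity for $m\ll 0$. Let $K'=w_{>m-1}K$, which has weights $\geq m$. The object $G^j=W_{m+j}\pH^j(K')[-j]$ is pure of weight $m$. The obstruction to lifting the inclusion $G^j\to\pH^j(K')[-j]$ to $\ptau_{\leq j}K'$ is a morphism $G^j\to(\ptau_{<j}K')[1]$. Its target has weights $\geq m+1$, so it vanishes by ($\text{W}_2$). We obtain a morphism $\bigoplus_jG^j\to K'$ inducing the inclusions on perverse cohomology. Let $w_{>m}K$ be its cone. The composite $K\to K'\to w_{>m}K$ is surjective on each $\pH^j$, with kernel $W_{m+j}\pH^j(K)$. Complete it to a triangle.
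\end{proof}

In particular, the constituents of $w_{\leq m}K$ and of $w_{>m}K$ are constituents of $K$.

\begin{lem}\label{stalks}
Let $g:Y\to A$ be a morphism of varieties. The stalks of $\Hh^k(g_*\QQ_Y)$ have weights $\leq 2k$.
\end{lem}
\begin{proof}
Assume first that $Y$ is smooth. Choose an open immersion $j:Y\to\ov Y$ into a smooth variety, whose complement is a simple normal crossings divisor $D$, such that $g$ extends to a proper morphism $\ov g:\ov Y\to A$. The weight filtration exhibits $j_*\QQ_Y$ as an iterated extension of objects $\QQ_{D_I}(-m)[-m]$, where $D_I$ is an intersection of $m\geq 0$ components of $D$. By proper base change, such an object contributes to the stalk at $a$ in degree $k$ the group
$$H^{k-m}(D_I\cap\ov g^{-1}(a);\QQ)(-m).$$
This vanishes for $m>k$. It has weights $\leq k+m$, because $D_I\cap \ov g^{-1}(a)$ is complete.

In general we use induction over $\dim Y$. Let $\wt Y\to Y$ be a resolution which is an isomorphism outside a closed subset $S\subset Y$ of smaller dimension, with preimage $\wt S$ also of smaller dimension. The direct images in $A$ of $\QQ_Y$, $\QQ_{\wt Y}\oplus\QQ_S$ and $\QQ_{\wt S}$ form a distinguished triangle. Its cohomology sequence gives the result.
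\end{proof}

\subsection*{The Albanese complex}
For the rest of this section $X$ is a connected normal variety of dimension $n$, and $\pi=\pi_1(X)$. We denote by $X^\circ$ the smooth locus of $X$. Since $X$ is normal, the map $\pi_1(X^\circ)\to\pi$ is surjective.

\begin{nada}\label{albanese}
There is a morphism $f:X\to A$ to a semi-abelian variety which identifies $\pi_1(A)$ with $H_1(X;\ZZ)$ modulo torsion. We recall the reason. If $\wt X\to X$ is a resolution, then $H_1(X;\ZZ)$ is a quotient mixed Hodge structure of $H_1(\wt X;\ZZ)$. Modulo torsion, it defines a quotient $A$ of the Albanese semi-abelian variety of $\wt X$ (see Section 10.1 of \cite{De}). On a fibre of $\wt X\to X$, the map to $A$ lifts to the universal covering of $A$. It is therefore constant, the fibre being compact and connected. By normality the map $\wt X\to A$ descends to $X$.

Let $K:=f_*\QQ_X\in D^b\MHM(A)$, and define the \textit{jump loci}
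$$\Vv^m(X):=\{\lambda\in\wh A\ ;\ H^m(X;f^*L_\lambda)\neq 0\}.$$
These sets are Zariski closed, and $H^m(X;f^*L_\lambda)=H^m(A;K\otimes L_\lambda)$. Every free abelian quotient $\Lambda$ of $\pi$ is a quotient of $\pi_1(A)$, and the associated covering satisfies $H^*(X_\Lambda)=H^*_\Lambda(K)$.
\end{nada}

\begin{defi}
A quotient $\Gamma$ of $\pi$ is \textit{homologically finite} if the associated covering $X_\Gamma$ satisfies $\dim H_i(X_\Gamma;\QQ)<\infty$ for all $i\leq n$.
\end{defi}

The first assertion of the next lemma is the easy half of the criterion of Dwyer and Fried \cite{DF}.

\begin{lem}\label{allfinite}
Let $\Lambda$ be a homologically finite free abelian quotient of $\pi$. Then $\Vv^m(X)\cap\wh\Lambda$ is finite for all $m\leq n$, and every constituent of $\ptau_{\leq n}K$ is $\Lambda$-finite.
\end{lem}
\begin{proof}
For $\lambda\in\wh\Lambda$ there is a spectral sequence
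$$H^s(\Lambda;H^t(X_\Lambda)\otimes\CC_\lambda)\Longrightarrow H^{s+t}(X;f^*L_\lambda).$$
For $t\leq n$ the module $H^t(X_\Lambda)$ has a finite filtration whose quotients are characters. A non-trivial character of $\Lambda$ has no cohomology. Hence all terms with $t\leq n$ vanish, except for finitely many $\lambda$. This proves the first assertion. By Proposition \ref{nocancel}, the coset of a constituent of $\ptau_{\leq n}K$ lies in $\bigcup_{m\leq n}\Vv^m(X)$. The second assertion follows.
\end{proof}

\subsection*{Monodromy in degree one}
We call an element of a $\CC[\Lambda]$-module \textit{unipotent} if it is killed by a power of the augmentation ideal. Taking unipotent elements is an exact functor on finite-dimensional modules. We regard the elements of $H^1(X_\Lambda)$ as homomorphisms to $\CC$ from the kernel of $\pi\to\Lambda$. This kernel contains $[\pi,\pi]$.

\begin{teo}\label{monodromy}
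Let $\Lambda$ be a homologically finite free abelian quotient of $\pi$ and let $\alpha\in H^1(X_\Lambda)$ be unipotent. Then $(\gamma-1)\alpha$ vanishes on $[\pi,\pi]$ for every $\gamma\in\Lambda$. If $X$ is complete, then $\alpha$ itself vanishes on $[\pi,\pi]$.
\end{teo}
\begin{proof}
Using Lemma \ref{truncation}, let
$$K_1:=w_{\leq 1}(\ptau_{\leq n}K),\quad K_0:=w_{\leq 0}K_1\quad\text{and}\quad K_{-1}:=w_{\leq -1}K_0.$$
We have morphisms $K_{-1}\to K_0\to K_1\to K$ and distinguished triangles
$$K_0\lra K_1\lra G_1\stackrel{+1}{\lra}\quad\text{and}\quad K_{-1}\lra K_0\lra G_0\stackrel{+1}{\lra},$$
where $G_i$ is pure of weight $i$. The constituents of the $K_i$ and of the $G_i$ are $\Lambda$-finite, by Lemma \ref{allfinite}. Therefore, by Proposition \ref{finite} and ($\text{W}_3$):
\begin{enumerate}[(i)]
\item the modules $H^*_\Lambda(K_i)$ and $H^*_\Lambda(G_i)$ are finite-dimensional;
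\item every unipotent element of $H^*_\Lambda(G_i)$ is invariant and comes from $H^*(A;G_i)$.
\end{enumerate}

We first show that $H^1_\Lambda(K_1)\to H^1_\Lambda(K)$ is surjective. Consider the ordinary truncation $\tau_{\leq 1}K$. The sheaves $\Hh^k(K)$ are supported on the closure $Y$ of $f(X)$, which is irreducible of dimension $\leq n$. If $\dim Y=n$ then $f$ is finite over a dense open subset of $Y$. So in all cases the support of $\Hh^1(K)$ has dimension $\leq n-1$. Hence $\tau_{\leq 1}K$ lies in perverse degrees $\leq n$, and the morphism $\tau_{\leq 1}K\to K$ factors through $\ptau_{\leq n}K$. By Lemma \ref{stalks} and ($\text{W}_4$), the object $\tau_{\leq 1}K$ has weights $\leq 1$. By ($\text{W}_2$) the morphism factors further through $K_1$. Since $H^1_\Lambda(\tau_{\leq 1}K)\to H^1_\Lambda(K)$ is an isomorphism, surjectivity follows.

By (i) we may lift $\alpha$ to a unipotent element $\alpha_1\in H^1_\Lambda(K_1)$. Its image in $H^1_\Lambda(G_1)$ is invariant by (ii). Hence $(\gamma-1)\alpha_1$ is the image of a unipotent element $\beta\in H^1_\Lambda(K_0)$.

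Let $K^\circ$ be the direct image of $\QQ_{X^\circ}$ in $A$. It has weights $\geq 0$ by ($\text{W}_1$). By ($\text{W}_2$) the composite $K_0\to K\to K^\circ$ vanishes on $K_{-1}$, so it factors through a morphism $G_0\to K^\circ$. By (ii) the image of $\beta$ in $H^1_\Lambda(G_0)$ comes from $H^1(A;G_0)$. Therefore its image in $H^1_\Lambda(K^\circ)$ comes from $H^1(A;K^\circ)=H^1(X^\circ)$. In other words, the restriction of $(\gamma-1)\alpha$ to the preimage of $X^\circ$ in $X_\Lambda$ extends to a homomorphism $\pi_1(X^\circ)\to\CC$. Such a homomorphism vanishes on the commutator subgroup of $\pi_1(X^\circ)$, which maps onto $[\pi,\pi]$. This proves the first assertion.

If $X$ is complete then $K$ has weights $\leq 0$ by ($\text{W}_1$), so $G_1=0$. Hence $\alpha$ is itself the image of a unipotent element of $H^1_\Lambda(K_0)$, and the previous paragraph applies to $\alpha$.
\end{proof}

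\section{Solvable Coverings of Normal Varieties}
We keep the notation $X$, $n$, $\pi$, $f:X\to A$ and $K$ of the previous section. We first treat nilpotent quotients of $\pi$, and then reduce the solvable case to the nilpotent one.

\subsection*{Nilpotent quotients}
We begin by describing the groups which will appear.

\begin{nada}\label{bundles}
A rational nilpotent Lie algebra $\gl$ of step at most two is determined by the pair $(V,R)$, where $V=(\gl/[\gl,\gl])^*$ and $R\subset\bigwedge^2V$ is the image of $[\gl,\gl]^*$ under the dual of the bracket. If $\gl$ is the Malcev Lie algebra of a finitely generated nilpotent group $\Gamma$, then $V=H^1(\Gamma;\QQ)$ and $R$ is the kernel of the cup product $\bigwedge^2V\to H^2(\Gamma;\QQ)$.

By a \textit{torus bundle} we mean an algebraic principal $(\CC^*)^r$-bundle $T$ over an abelian variety $C$, where $r$ and $\dim C$ may be zero. It is smooth and aspherical. Its fundamental group is the central extension of $\pi_1(C)$ by $\ZZ^r$ defined by its $r$ Chern classes. Let $R\subset\bigwedge^2H^1(C;\QQ)$ be the span of these classes. Then the Malcev Lie algebra of $\pi_1(T)$ corresponds to the pair $(H^1(C;\QQ)\oplus\QQ^{r-\dim R},R)$.
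\end{nada}

\begin{lem}\label{coset}
Let $\Lambda$ be a homologically finite free abelian quotient of $\pi$. There is a semi-abelian subvariety $B\subset A$ such that:
\begin{enumerate}[(1)]
\item the restriction map $\Hom(\Lambda,\QQ)\to H^1(B;\QQ)$ is injective;
\item $f(X)$ contains a dense Zariski open subset of a translate of $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be the closure of $f(X)$ and let $d=\dim Y\leq n$. Choose a smooth dense open subset $U\subset Y$, contained in $f(X)$, on which the sheaves $\Hh^k(K)$ are locally constant. Over $U$ we have $\pH^d(K)=\Hh^0(K)[d]$, and $\Hh^0(K)$ contains the constant sheaf. Hence the intersection complex $P$ of $Y$ is a constituent of $\ptau_{\leq n}K$. It is $\Lambda$-finite by Lemma \ref{allfinite}.

Write $P=L_\rho\otimes q^*\ov P[b]$, with $q:A\to A/B$. The support $Y$ of $P$ is a union of translates of $B$. Let $B'$ be a translate which meets $U$. Then $B'\cap U$ is open and dense in $B'$, and (2) holds. On $B'\cap U$ the sheaf $\Hh^{-d}(P)$ is constant of rank one, so $L_\rho$ is trivial there. Since $\pi_1(B'\cap U)\to\pi_1(B')$ is surjective, $\rho$ is trivial on $\pi_1(B)$. Therefore $Z_P\cap\wh\Lambda$ is the character group of the cokernel of $\pi_1(B)\to\Lambda$. This cokernel must then be finite, which is (1).
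\end{proof}

The next statement asks for finiteness of an abelian covering only.

\begin{teo}\label{nilpotent}
Let $\Gamma$ be a torsion-free nilpotent quotient of $\pi$, and let $\Lambda$ be its abelianization modulo torsion. If $\Lambda$ is homologically finite, then $\Gamma$ has step at most two and is commensurable with the fundamental group of a torus bundle. If in addition $X$ is complete, then $\Gamma$ is abelian.
\end{teo}
\begin{proof}
Let $\gl$ be the Malcev Lie algebra of $\Gamma$ and let $N$ be the kernel of $\Gamma\to\Lambda$. Then $[\Gamma,\Gamma]$ has finite index in $N$, and the Malcev Lie algebra of $N$ is $\nl=[\gl,\gl]$. The $\CC[\Lambda]$-module
$$\Hom(N,\CC)=\Hom(\nl/[\nl,\nl],\CC)$$
embeds in $H^1(X_\Lambda)$, and its elements $\alpha$ are unipotent because $\Gamma$ is nilpotent. By Theorem \ref{monodromy}, $(\gamma-1)\alpha$ vanishes on $[\Gamma,\Gamma]$, hence on $N$. So $\Lambda$ acts trivially on $\nl/[\nl,\nl]$, that is,
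$$[\gl,[\gl,\gl]]\subset[\nl,\nl]\subset[\gl,[\gl,[\gl,\gl]]].$$
Since $\gl$ is nilpotent, $[\gl,[\gl,\gl]]=0$. If $X$ is complete then $\alpha$ itself vanishes, so $\nl=0$.
\\

Let $(V,R)$ be the pair associated with $\gl$. Then $V=\Hom(\Lambda,\QQ)$ is a subspace of $H^1(A;\QQ)$, and $R\subset H^2(A;\QQ)$ satisfies $f^*R=0$. Choose $B$ as in Lemma \ref{coset}. After translating $f$ we may assume that $f(X)$ contains a dense open subset $U$ of $B$. We identify $V$ with a subspace of $H^1(B;\QQ)$, and $R$ with a subspace of $H^2(B;\QQ)=\bigwedge^2H^1(B;\QQ)$.

After shrinking $U$, there is a locally closed subvariety of $X$ which is a finite \'etale covering of $U$. Pull-back to a finite covering is injective in rational cohomology, so $R$ vanishes on $U$. The kernel of $H^2(B;\QQ)\to H^2(U;\QQ)$ is spanned by classes of divisors. Hence $R\subset W_2\cap F^1$. Let $\ov B$ be the quotient of $B$ by its maximal torus. Then $W_2H^2(B;\QQ)=\bigwedge^2H^1(\ov B;\QQ)$, so $R$ consists of rational classes of type $(1,1)$ on the abelian variety $\ov B$.

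Let $S$ be the span of the contractions of the elements of $R$ with those of $H_1(B;\QQ)$. Then $R\subset\bigwedge^2S$. We have $S\subset V$ because $R\subset\bigwedge^2V$. Moreover $S$ is a Hodge substructure of $H^1(\ov B;\QQ)$, being the image of the morphism of Hodge structures $H_1(\ov B;\QQ)\otimes R\to H^1(\ov B;\QQ)$. So $S=H^1(C;\QQ)$ for an abelian variety $C$. By the Lefschetz theorem on $(1,1)$-classes, $R$ has a basis formed by Chern classes of line bundles on $C$. Let $T$ be the torus bundle defined by these line bundles together with $\dim V-\dim S$ trivial ones. By \ref{bundles} the groups $\Gamma$ and $\pi_1(T)$ have isomorphic Malcev Lie algebras over $\QQ$. Therefore they are commensurable.
\end{proof}

\subsection*{Solvable quotients}
A group has \textit{finite rank} if there is an integer $h$ such that each of its finitely generated subgroups can be generated by $h$ elements. Every virtually polycyclic group has a torsion-free solvable subgroup of finite index and finite rank.

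\begin{nada}\label{inputs}
We need two known results.
\begin{enumerate}[(1)]
\item A torsion-free solvable group of finite rank has a subgroup of finite index whose commutator subgroup is nilpotent. This is due to Malcev (see Section 5.2 of \cite{LR}).
\item For a normal variety $X$, the jump locus $\Vv^1(X)$ is a finite union of translates of subtori by torsion points. This is proven in \cite{EK}, for all the jump loci. See \cite{BW} for the smooth case.
\end{enumerate}
The use of (2) to pass from solvable to nilpotent groups follows Arapura and Nori \cite{AN}.
\end{nada}

\begin{lem}\label{descend}
Let $\Gamma$ be a homologically finite quotient of $\pi$, and let $N$ be a normal subgroup of $\Gamma$ which is torsion-free nilpotent of finite rank. Then $\Gamma/N$ is homologically finite.
\end{lem}
\begin{proof}
The finitely generated subgroups $N'$ of $N$ are iterated extensions of at most $h$ infinite cyclic groups, for some fixed $h$. If $M$ is a finite-dimensional $\QQ[N]$-module, then $\dim H_*(N';M)\leq 2^h\dim M$. Homology commutes with directed unions, so $H_*(N;M)$ satisfies the same bound. The result follows from the spectral sequence $H_s(N;H_t(X_\Gamma;\QQ))\Rightarrow H_{s+t}(X_{\Gamma/N};\QQ)$.
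\end{proof}

\begin{teo}\label{main}
Let $X$ be a connected normal variety of dimension $n$, and let $X_\Gamma\to X$ be a connected Galois covering with group $\Gamma$. Assume that:
\begin{enumerate}[(i)]
\item $\Gamma$ has a torsion-free solvable subgroup of finite index and finite rank;
\item $H_i(X_\Gamma;\QQ)$ is finite-dimensional for all $i\leq n$.
\end{enumerate}
Then $\Gamma$ is commensurable with the fundamental group of a torus bundle. In particular it is virtually nilpotent of step at most two. If $X$ is complete, then $\Gamma$ is virtually abelian.
\end{teo}
\begin{proof}
A subgroup of finite index of $\Gamma$ corresponds to a finite \'etale covering of $X$. This is a normal variety of dimension $n$, complete if $X$ is, and the space $X_\Gamma$ does not change. So we may replace $\Gamma$ by a subgroup of finite index whenever convenient. Since $\Gamma$ is finitely generated, by \ref{inputs}.(1) we may assume that there is an exact sequence
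$$1\lra N\lra\Gamma\lra\Lambda\lra 1,$$
where $N$ is torsion-free nilpotent of finite rank and $\Lambda$ is free abelian. By Lemma \ref{descend}, $\Lambda$ is homologically finite. By Lemma \ref{allfinite} the set $\Vv^1(X)\cap\wh\Lambda$ is finite. By \ref{inputs}.(2) it is a union of torsion translates of subtori, so it consists of torsion points.

The finite-dimensional module $\Hom(N,\CC)$ embeds in $H^1(X_\Lambda)$. If $\lambda\neq 1$ is a character of $\Lambda$ occurring in it, then
$$H^1(X;f^*L_{\lambda^{-1}})=\big(H^1(X_\Lambda)\otimes\CC_{\lambda^{-1}}\big)^\Lambda\neq 0.$$
Hence $\lambda$ has finite order. Passing to a subgroup of finite index in $\Lambda$, we may assume that $\Gamma$ acts unipotently on the abelianization of the Malcev Lie algebra $\nl$ of $N$. The quotients of the lower central series of $\nl$ are quotients of tensor powers of this abelianization. So $\Gamma$ acts unipotently on $\nl$. Since $\Gamma/N$ is abelian, it follows that $\Gamma$ is nilpotent.

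Now $\Gamma$ is finitely generated, torsion-free and nilpotent. By Lemma \ref{descend} its abelianization modulo torsion is homologically finite. We conclude by Theorem \ref{nilpotent}.
\end{proof}

\begin{example}
The universal covering of a torus bundle is contractible, so every commensurability class allowed by Theorem \ref{main} occurs. Not all two-step groups are allowed. For the free two-step nilpotent group on $m$ generators we have $R=\bigwedge^2V$. This space cannot consist of classes of type $(1,1)$ when $m\geq 3$.
\end{example}

\begin{example}\label{sharp}
In hypothesis (ii) one cannot replace $n$ by $n-1$. Indeed, the surface of \cite{PR} has a virtually nilpotent fundamental group which is not virtually two-step, and its universal covering has trivial $H_1$. Nor can normality be dropped. A finite simplicial complex is homotopy equivalent to the union of the complex affine spans of its simplices, when its vertices are affinely independent. So every compact solvmanifold has the homotopy type of a variety.
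\end{example}

\section{An Application: Nilpotent Varieties}
We deduce restrictions on the homotopy types of normal varieties. We then turn to the varieties considered in \cite{CG}, which are nilpotent spaces with arbitrary singularities.

\subsection*{Normal varieties}
The first consequence concerns fibrations, which need not be holomorphic.

\begin{cor}\label{fibration}
Let $S$ be a closed aspherical manifold with virtually polycyclic fundamental group, for instance a compact solvmanifold. Assume that a connected normal variety $X$ is homotopy equivalent to the total space of a fibration over $S$ whose fibre $F$ is a finite complex. Then $\pi_1(S)$ is commensurable with the fundamental group of a torus bundle. If $X$ is complete, then $\pi_1(S)$ is virtually abelian.
\end{cor}
\begin{proof}
The image $\Gamma$ of $\pi_1(X)\to\pi_1(S)$ has finite index, and $X_\Gamma$ is homotopy equivalent to a component of $F$. Apply Theorem \ref{main}.
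\end{proof}

For example, the product of a nilmanifold of step at least three with a non-empty finite complex never has the homotopy type of a normal variety.

\begin{cor}\label{homotopy}
Let $X$ be a connected normal variety of dimension $n$ with virtually polycyclic fundamental group. Then either $\pi_1(X)$ is commensurable with the fundamental group of a torus bundle, or $\pi_k(X)\otimes\QQ$ is infinite-dimensional for some $2\leq k\leq n$. In particular, if $X$ is a nilpotent space then $\pi_1(X)$ modulo torsion has step at most two.
\end{cor}
\begin{proof}
If $\pi_k(X)\otimes\QQ$ is finite-dimensional for $2\leq k\leq n$, then so is the rational homology of the universal covering in degrees $\leq n$, and Theorem \ref{main} applies. The homotopy groups of a nilpotent finite complex are finitely generated. Lastly, the step of a finitely generated torsion-free nilpotent group depends only on its commensurability class.
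\end{proof}

With integral coefficients, the hypothesis on the rank is automatic.

\begin{cor}\label{amenable}
Let $X$ be a connected normal variety and let $\Gamma$ be an elementary amenable quotient of $\pi_1(X)$ such that $H_*(X_\Gamma;\ZZ)$ is a finitely generated abelian group. Then $\Gamma$ is commensurable with the fundamental group of a torus bundle. This applies to $\Gamma=\pi_1(X)$ whenever $X$ is aspherical with solvable fundamental group.
\end{cor}
\begin{proof}
An elementary amenable group of type $FP_\infty$ has a torsion-free solvable subgroup of finite index and finite rank (see \cite{Kr} and \cite{KMN}). By Theorem \ref{main} it suffices to show that the $\ZZ[\Gamma]$-module $\ZZ$ is of type $FP_m$ for all $m$.

This is clear for $m=0$. Assume that it holds for $m$. Then every $\ZZ[\Gamma]$-module $M$ which is finitely generated over $\ZZ$ is of type $FP_m$. Indeed, if $M$ is free over $\ZZ$ it suffices to tensor a free resolution of $\ZZ$ with $M$. A finite module is a quotient of two such modules, and the general case follows by extension.

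Since $X$ is homotopy equivalent to a finite complex, $H_*(X_\Gamma;\ZZ)$ is the homology of a bounded complex $C_*$ of finitely generated free $\ZZ[\Gamma]$-modules. Denote by $Z_i$ and $B_i$ its cycles and boundaries. If $B_i$ is of type $FP_m$ then so is $Z_i$, and hence so is $B_{i-1}=C_i/Z_i$. By descending induction $B_0$ is of type $FP_m$. Therefore $\ZZ=C_0/B_0$ is of type $FP_{m+1}$.
\end{proof}

\subsection*{Arbitrary singularities}
By Example \ref{sharp}, the step of the fundamental group of a singular nilpotent variety can be arbitrarily large. We show that this is entirely due to weight zero.

\begin{nada}\label{model}
Let $X$ be a connected variety which is a nilpotent space, and let $M$ be its Sullivan minimal model over $\CC$. Then $M$ has finite type and $M^1$ is dual to the complex Malcev Lie algebra $\gl$ of $\pi_1(X)$. The quotient of $M$ by the ideal generated by $M^1$ is the minimal model of the universal covering $\wt X$.

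The model $M$ carries a mixed Hodge structure compatible with the product and the differential, which induces that of $H^*(X)$ (see Sections 3 and 4 of \cite{CG}, and \cite{Mo}, \cite{Ha}, \cite{Na}). Deligne's splitting gives a multiplicative decomposition of $M$ into types $(p,q)$, preserved by the differential. This defines the Hodge types of $\gl$ and of $H^*(\wt X)$. By Theorem 8.2.4 of \cite{De}, the types of $H^k(M)$ satisfy $0\leq p,q\leq k$, and also $p+q\leq k$ if $X$ is complete.
\end{nada}

\begin{defi}
Let $M$ be a Sullivan minimal algebra with an additional multiplicative $\ZZ$-grading preserved by the differential, which we call the \textit{level}. We say that $M$ is \textit{bounded} if the levels of $H^k(M)$ lie in $[0,k]$ for all $k$.
\end{defi}

\begin{lem}\label{wang}
Let $M$ be a bounded minimal algebra of finite type and let $y\in M^1$ be a non-zero cocycle, homogeneous of level $a$. Then $a\in\{0,1\}$, and the minimal algebra $M'=M/(y)$ is bounded.
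\end{lem}
\begin{proof}
The class of $y$ in $H^1(M)$ is non-zero, so $a\in\{0,1\}$. The ideal $(y)$ is isomorphic to $M'$ with degrees raised by $1$ and levels raised by $a$. This gives the Wang sequence
$$H^k(M)\lra H^k(M')\stackrel{\theta}{\lra}H^k(M')\stackrel{y}{\lra}H^{k+1}(M),$$
in which $\theta$ lowers levels by $a$. Write $M$ as the tensor product of $M'$ with the exterior algebra on $y$. Then $\theta$ is induced by the derivation of $M'$ defined by $d=d'+y\theta$. This derivation sends each generator into the subalgebra on the preceding ones, so it is locally nilpotent. Hence $\theta$ is nilpotent on the finite-dimensional space $H^k(M')$.

If $a=0$, then every level of $H^k(M')$ occurs in the kernel of $\theta$, and so in $H^k(M)$. Let $a=1$, and let $l\leq l'$ be the least and the greatest level of $H^k(M')$. A class of level $l$ is killed by $\theta$, so it lifts to $H^k(M)$ and $l\geq 0$. A non-zero class of level $l'$ is not in the image of $\theta$. Its product with $y$ is then a non-zero class of level $l'+1$ in $H^{k+1}(M)$. Hence $l'\leq k$.
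\end{proof}

\begin{teo}\label{singular}
Let $X$ be a connected variety, possibly singular and non-compact, which is a nilpotent space. Let $\gl$ be the Malcev Lie algebra of $\pi_1(X)$.
\begin{enumerate}[(1)]
\item The Hodge types of $\gl$ are among $(0,0)$, $(-1,0)$, $(0,-1)$ and $(-1,-1)$. In particular the ideal $W_{-1}\gl$ has step at most two.
\item The Hodge types of $H^k(\wt X)$ satisfy $0\leq p,q\leq k$.
\item If $X$ is complete, then $W_{-2}\gl=0$, the ideal $W_{-1}\gl$ is abelian, and $H^k(\wt X)$ has weights $\leq k$.
\end{enumerate}
\end{teo}
\begin{proof}
The filtration of $M^1$ dual to the lower central series of $\gl$ is compatible with types. So $M^1$ has a basis $y_1,\dots,y_r$ of elements of pure type, such that $dy_i$ lies in the subalgebra generated by $y_1,\dots,y_{i-1}$. Let $M_i=M/(y_1,\dots,y_i)$. Then $y_i$ is a non-zero cocycle of $M_{i-1}$, and $M_r$ is the minimal model of $\wt X$.

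By \ref{model}, the algebra $M$ is bounded when the level is taken to be $p$, and also when it is taken to be $q$. Apply Lemma \ref{wang} successively to $M_0,\dots,M_{r-1}$, with each of these levels. We find that the type of each $y_i$ lies in $\{0,1\}^2$, and that $M_r$ is bounded for both levels. In particular $W_{-3}\gl=0$. Since the bracket is compatible with weights, this proves (1) and (2). If $X$ is complete, the same argument with the level $p+q$ gives (3).
\end{proof}

\end{document}
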